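# Strongly nonfinitely based commutative ai-semirings are exactly those that generate $S_7$

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that a finite commutative additively idempotent semiring embeds in a finitely based finite one if and only if its variety omits the three-element semiring $S_7$. We also prove that every finite algebra with two binary operations whose variety contains $S_7$ is nonfinitely based, with no semiring axiom assumed. Finally, we answer a question of Gao, Jackson, Ren and Zhao: for every $k\ge3$, the interval $[\mathsf V(S_c(a_1\cdots a_k)),\mathsf V(S_c(a_1\cdots a_{k+1}))]$ has cardinality $2^{\aleph_0}$.

## 1. Introduction

An *algebra* here is a nonempty set with two binary operations $+$ and $\cdot$. The variety generated by $A$ is $\mathsf V(A)$. An *ai-semiring* is an algebra in which $+$ is a semilattice operation and $\cdot$ is associative and distributes over $+$. It is *commutative* if $\cdot$ is commutative. We write $u\le v$ for $u+v=v$. A finite ai-semiring is *strongly nonfinitely based* if every finite ai-semiring whose variety contains it is nonfinitely based.

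The semiring $S_7=\{1,a,\infty\}$ has multiplicative identity $1$, multiplicative zero $\infty$, and $a^2=\infty$. The semiring $T_r=S_c(a_1\cdots a_r)$ consists of $\infty$ and the nonempty divisors of the commutative word $a_1\cdots a_r$; a product that is not such a divisor equals $\infty$. In both semirings, any two distinct elements have sum $\infty$. Let $\mathbf N$ be the variety generated by all the $T_r$. Then $\mathbf N\subseteq\mathsf V(S_7)$ by [2, Proposition 2.6].

### Previous results

Jackson, Ren and Zhao [2] proved that $S_7$ is nonfinitely based. Gao, Jackson, Ren and Zhao [1] gave a sufficient condition that transfers this property to other varieties. They showed that $\mathsf V(S_7)$ has exactly six finitely based subvarieties and $2^{\aleph_0}$ subvarieties in all. They left open whether $S_7$ is strongly nonfinitely based, and how large the intervals $[\mathsf V(T_k),\mathsf V(T_{k+1})]$ are for $k\ge3$.

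Wang, Yin and Wang [3] and Yue and Shao [4] proved that $S_7$ is strongly nonfinitely based. The strongest form is [4, Theorem 1.1]: if $A$ is a finite **ai-semiring**, then no variety between $\mathbf N$ and $\mathsf V(A)$ is definable by identities in a bounded number of variables. In the opposite direction, particular nonfinitely based semirings are known not to be strongly nonfinitely based [5, 6]. I know of no earlier general converse.

### New results

The main theorem is an exact criterion.

**Theorem 1.** Let $S$ be a finite commutative ai-semiring, and choose $p\ge1$ such that all $p$th powers in $S$ are idempotent. The following are equivalent.

1. $S$ embeds in a finitely based finite commutative ai-semiring.
2. $S\in\mathsf V(A)$ for some finitely based finite algebra $A$.
3. $S_7\notin\mathsf V(S)$.
4. $S$ satisfies $y^p\le y^px$, or $S$ satisfies $y^px^{p+1}\le y^px$.

In particular, $S$ is strongly nonfinitely based if and only if $S_7\in\mathsf V(S)$.

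We deduce this from two theorems about varieties. The first removes every hypothesis on $A$ except finiteness from the results of [3, 4].

**Theorem 2.** Let $A$ be any finite algebra. No variety $\mathcal W$ with $\mathbf N\subseteq\mathcal W\subseteq\mathsf V(A)$ is definable by identities in a bounded number of variables.

For integers $k,p\ge1$, let $\mathbf U_k$ be the variety of commutative ai-semirings satisfying
$$x_0x_1\cdots x_k\approx\sum_{i=0}^k\ \prod_{j\ne i}x_j .$$
Let $\mathbf P_{k,p}$ be the variety of commutative ai-semirings satisfying
$$y_1\cdots y_k\,x_0x_1\cdots x_p\le y_1\cdots y_k\,(x_0+\dots+x_p),\tag{P1}$$
$$x\,y_1\cdots y_k\le x\,y_1\cdots y_k\,(y_1^p+\dots+y_k^p).\tag{P2}$$

**Theorem 3.**

(a) Each of the finitely based varieties $\mathbf U_k$ and $\mathbf P_{k,p}$ is generated by a finite algebra.

(b) Let $\mathcal W$ be a variety of commutative ai-semirings contained in $\mathsf V(A)$ for some finite algebra $A$. If $\mathbf N\not\subseteq\mathcal W$, then $\mathcal W$ is contained in some $\mathbf U_k$ or some $\mathbf P_{k,p}$.

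Consequently, $\mathbf N$ cannot be replaced in Theorem 2 by any proper subvariety. Our last result answers the second question of [1].

**Theorem 4.** For every $k\ge3$, the power set of a countably infinite set order-embeds in $[\mathsf V(T_k),\mathsf V(T_{k+1})]$. Hence each of these intervals has cardinality $2^{\aleph_0}$, and already $\mathsf V(S_c(abcd))$ has $2^{\aleph_0}$ subvarieties.

## 2. Closed sets of words

Let $X$ be a finite alphabet and $X^\circ$ the free commutative monoid on $X$. Its elements are *words*; elements of the noncommutative free monoid will be called *strings*. We write $|v|$ for the length of $v$ and $|v|_x$ for the exponent of $x$ in $v$. A word or string is *linear* if it has no repeated letter. The free commutative ai-semiring $F(X)$ consists of the finite nonempty sets of nonempty words, which we identify with their sums.

Let $C$ be a set of nonempty words. For $U,U'\in F(X)$, put $U\sim_C U'$ if
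$$sU\subseteq C\iff sU'\subseteq C\qquad\text{for all }s\in X^\circ .$$
This is a congruence. The quotient $\operatorname{Syn}(C)$ is a commutative version of Polák's syntactic semiring [7].

For a variety $\mathcal V$ of commutative ai-semirings, call $C$ *$\mathcal V$-closed* if it contains every nonempty $v\in X^\circ$ such that $\mathcal V$ satisfies $v\le U$ for some finite nonempty $U\subseteq C$. Call $C$ *$b$-recognizable* if membership of a nonempty word in $C$ depends only on its image under a homomorphism to a monoid with at most $b$ elements. A *word substitution* sends variables to nonempty words.

**Lemma 2.1.**

(a) $\operatorname{Syn}(C)\in\mathcal V$ if and only if $C$ is $\mathcal V$-closed.

(b) Suppose that $\mathcal V$ is defined, within commutative ai-semirings, by inequalities $\ell\le f$ with $\ell$ a linear word. Then $C$ is $\mathcal V$-closed if and only if
$$s\tau(f)\subseteq C\ \Longrightarrow\ s\tau(\ell)\in C$$
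for each defining inequality, each $s\in X^\circ$ and each word substitution $\tau$.

(c) If $C$ is $b$-recognizable, then $|\operatorname{Syn}(C)|\le2^b$.

*Proof.* (a) Let $C$ be closed and let $f\approx g$ hold in $\mathcal V$. For each substitution $\sigma$ into $F(X)$, the identity $s\sigma(f)\approx s\sigma(g)$ holds in $\mathcal V$. So one side is contained in $C$ exactly when the other is, and $\sigma(f)\sim_C\sigma(g)$.

Conversely, suppose that $\operatorname{Syn}(C)\in\mathcal V$ and $\mathcal V$ satisfies $v\le U$, where $U\subseteq C$. Then $U\cup\{v\}\sim_C U$, and taking $s=1$ gives $v\in C$.

(b) Necessity is clear. For sufficiency, let $\sigma$ be any substitution with $s\sigma(f)\subseteq C$. Since $\ell$ is linear, each word of $s\sigma(\ell)$ is $s\tau(\ell)$ for a word substitution with $\tau(x)\in\sigma(x)$ for all $x$. As $s\tau(f)\subseteq s\sigma(f)$, that word lies in $C$. Thus $\operatorname{Syn}(C)$ satisfies $\ell\le f$, and (a) applies.

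(c) The class of $U$ is determined by the image of the set $U$ in the recognizing monoid. ∎

Directly from the definition, over the alphabet $\{x_1,\dots,x_r\}$ we have
$$\operatorname{Syn}(\{x_1\cdots x_r\})\cong T_r.\tag{1}$$

**Lemma 2.2.** Suppose there is a number $b$ with the following property. For every finite $X$, every $\mathcal V$-closed $C$ and every nonempty word $w\notin C$, there is a $b$-recognizable $\mathcal V$-closed set $D\supseteq C$ with $w\notin D$. Then $\mathcal V$ is generated by a finite algebra.

*Proof.* Let $f\approx g$ fail in $\mathcal V$. By symmetry, assume that $w\le g$ fails in $\mathcal V$ for some word $w$ of $f$. Apply the hypothesis to $C=\{v:\mathcal V\models v\le g\}$. Then $g\subseteq D$ and $f\not\subseteq D$, so $f\approx g$ fails in $\operatorname{Syn}(D)$. By Lemma 2.1, $\mathcal V$ is therefore generated by its members of size at most $2^b$. There are finitely many of these up to isomorphism, and their product generates $\mathcal V$. ∎

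## 3. Proof of Theorem 3(a)

We verify the hypothesis of Lemma 2.2. Fix a closed set $C$ and a nonempty word $w\notin C$.

### The variety $\mathbf U_k$

The defining identity is equivalent to inequalities with linear left sides, so Lemma 2.1(b) applies.

If $|w|<k$, let $D$ consist of all nonempty words other than $w$. It is closed, because every word in an instance of the identity has length at least $k$. It is recognized by the monoid of divisors of $w$ with a zero adjoined.

If $|w|\ge k$, note that in $\mathbf U_k$ every word of length at least $k$ equals the sum of its divisors of length $k$. So $w$ has a divisor $d\notin C$ of length $k$, and no multiple of $d$ is in $C$. Let $D$ consist of the nonempty words not divisible by $d$. It is closed, because $d$ divides $st_0\cdots t_k$ if and only if it divides $s\prod_{j\ne i}t_j$ for some $i$. It is $2^k$-recognizable: count each letter of $d$ up to its exponent in $d$.

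### The variety $\mathbf P_{k,p}$

Call a word *long* if its length exceeds $k$. By Lemma 2.1(b), closedness amounts to the following two rules, in which all named factors are nonempty words.

- **(R1)** If $|s|\ge k$ and $sx_0,\dots,sx_p\in C$, then $sx_0\cdots x_p\in C$.
- **(R2)** If $v=xy_1\cdots y_k$ and $vy_1^p,\dots,vy_k^p\in C$, then $v\in C$.

All premises and conclusions are long. So if $w$ is not long, the set of all nonempty words other than $w$ again serves as $D$. Assume from now on that $w$ is long.

We need two consequences of (R1).

*Pumping.* If $v\in C$ is long and every letter of $g$ occurs in $v$, then $vg^p\in C$. For a single letter $g$, apply (R1) with $s=v/g$ and all $x_i=g$. The general case follows by iteration.

*Merging.* Let $u_0,\dots,u_p\in C$ be long words that all contain a letter $y$. Let $t$ be a common divisor of them, possibly empty, that does not contain $y$. Then
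$$y^{pk}u_0\cdots u_p/t^p\in C.\tag{2}$$
Indeed, $y^{pk}u_i\in C$ by pumping, and (R1) applies with $s=ty^{pk}$ and $x_i=u_i/t$.

**Step 1: isolating a part of $w$ of bounded length.** Call a set $Y$ of letters of $w$ *safe* if $wg^p\notin C$ for all $g\in Y^\circ$. The empty set is safe. Fix a maximal safe set $Y$. For a word $v$, let $a(v)$ be the result of deleting all letters of $Y$, and let $Y(v)$ be the set of letters of $Y$ that occur in $v$. Put $d=a(w)$. We claim that
$$|d|<k.\tag{3}$$

Suppose instead that $z_1\cdots z_k$ divides $d$, where the $z_i$ are letters, not necessarily distinct. By maximality, there are $g_i\in Y^\circ$ and $n_i\ge1$ with $w(g_iz_i^{n_i})^p\in C$. Put $g=g_1\cdots g_k$, and consider the words $wg^ph^p$ with $h\in\{z_1,\dots,z_k\}^\circ$.

The word with $h=1$ is outside $C$. By pumping, the word is in $C$ whenever some $z_i^{n_i}$ divides $h$. So only finitely many of these words are outside $C$; let $v$ be a longest one. Then $vz_i^p\in C$ for all $i$. Since $v$ is long and divisible by $z_1\cdots z_k$, rule (R2) gives $v\in C$. This contradiction proves (3). In particular, $Y\neq\varnothing$.

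**Step 2: a test for closedness.** Put
$$E=\{v: v\text{ is long and }a(v)\mid d\}.$$
Then $w\in E$ and $Y(w)=Y$. A set $D$ that contains all nonempty words outside $E$ is closed provided it satisfies the following.

- **(D1)** If $Y(s)\ne\varnothing$, $\ sx_0,\dots,sx_p\in D\cap E$ and $v=sx_0\cdots x_p\in E$, then $v\in D$.
- **(D2)** If $v\in E$, $g\in Y^\circ$ and $vg^p\in D$, then $v\in D$.

Indeed, only instances of (R1) and (R2) with conclusion $v\in E$ need checking. In (R1), the premises are long divisors of $v$, so they lie in $E$. Also $Y(s)\neq\varnothing$, since $|s|\ge k>|d|$. In (R2), inequality (3) forces at least one of the $k$ factors $y_i$ to lie in $Y^\circ$.

**Step 3: absorption.** Write $u\equiv v$ if the exponent vectors of $u$ and $v$ agree modulo $p$.

- **(Ab)** Let $u,u'\in C\cap E$ satisfy $a(u)\mid a(u')$ and $Y(u)\cap Y(u')\ne\varnothing$. Then there is $u''\in C\cap E$ with
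$$a(u'')=a(u'),\qquad Y(u'')=Y(u)\cup Y(u'),\qquad u''\equiv u'.$$

To see this, choose $y\in Y(u)\cap Y(u')$ and apply (2) to $u',u,\dots,u$ with $t=a(u)$. The result is $u''=u'\,(y^ku/a(u))^p$.

For $c\mid d$ and $y\in Y$, put
$$C(c,y)=\{v\in C\cap E: a(v)=c,\ y\in Y(v)\}.$$
Fix $y_0\in Y$, and let $Q$ be the union of the sets $Y(v)$ for $v\in C(d,y_0)$.

**Step 4: the case $\varnothing\ne Q\ne Y$.** Let $D$ consist of all nonempty words outside $E$, together with those $v\in E$ for which $Y(v)\subseteq Q$ or $Y(v)\cap Q=\varnothing$. Then $w\notin D$.

If $u\in C\cap E$ and $Y(u)$ meets $Q$, then $Y(u)$ meets $Y(u')$ for some $u'\in C(d,y_0)$. By (Ab), $Y(u)\subseteq Q$. Hence $C\subseteq D$.

Condition (D1) holds because its premises share a letter of $Y$. Condition (D2) holds because $vg^p\in E$ and $Y(v)\subseteq Y(vg^p)$.

**Step 5: the case $Q=\varnothing$ or $Q=Y$.** We first find a homomorphism $\chi$ from $X^\circ$ to the additive group $\mathbb Z/p\mathbb Z$ such that
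$$\chi(w)\notin\chi(C(d,y_0)).\tag{4}$$
If $Q=\varnothing$, then $C(d,y_0)$ is empty and $\chi=0$ will do.

Suppose that $Q=Y$. Let $R\subseteq(\mathbb Z/p\mathbb Z)^X$ be the nonempty set of reduced exponent vectors of words in $C(d,y_0)$. By (2), with $t=d$ and $y=y_0$, the set $R$ is closed under sums of $p+1$ elements. Fix $\rho\in R$. Then $H=R-\rho$ is a subgroup, because
$$h_1+h_2+\rho=(h_1+\rho)+(h_2+\rho)+(p-1)\rho .$$

The vector $\bar w$ of $w$ is not in $R$. Otherwise, take $u\in C(d,y_0)$ with $u\equiv w$. Since $Q=Y$, repeated use of (Ab) lets us assume that $Y(u)=Y$. After pumping letters of $Y$, we may also assume that $w\mid u$. Then $u=wg^p$ with $g\in Y^\circ$, contrary to the safety of $Y$.

The group $(\mathbb Z/p\mathbb Z)^X/H$ is a product of cyclic groups of orders dividing $p$. So some homomorphism $(\mathbb Z/p\mathbb Z)^X\to\mathbb Z/p\mathbb Z$ vanishes on $H$ but not at $\bar w-\rho$. This gives (4).

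Now put $r(c,y)=\chi(C(c,y))$. Let $D$ consist of all nonempty words outside $E$, together with those $v\in E$ that satisfy both of the following.

- **(i)** $\chi(v)\in r(a(v),y)$ for all $y\in Y(v)$.
- **(ii)** $r(c,y)=r(c,y')$ whenever $y,y'\in Y(v)$ and $a(v)\mid c\mid d$.

By (4), $w\notin D$.

Every $u\in C\cap E$ satisfies (i) by definition. For (ii), let $y,y'\in Y(u)$ and $a(u)\mid c\mid d$. Given $u'\in C(c,y)$, property (Ab) supplies $u''\in C(c,y')$ with $\chi(u'')=\chi(u')$. Thus $r(c,y)\subseteq r(c,y')$, and equality follows by symmetry. So $C\subseteq D$.

Condition (D2) holds because $v$ and $vg^p$ have the same values of $a$ and $\chi$, while $Y(v)\subseteq Y(vg^p)$.

For (D1), write $u_i=sx_i$ and choose $y\in Y(s)$. Each $y'\in Y(v)$ occurs together with $y$ in some $u_i$, and $a(u_i)\mid a(v)$. By (ii) for $u_i$, we have $r(c,y')=r(c,y)$ whenever $a(v)\mid c\mid d$. Thus $v$ satisfies (ii), and it suffices to check (i) at the single letter $y$.

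By (i) for $u_i$, there is $u_i'\in C(a(u_i),y)$ with $\chi(u_i')=\chi(u_i)$. Apply (2) to $u_0',\dots,u_p'$ with $t=a(s)$. We obtain a long word $v'\in C$ containing $y$ such that
$$a(v')=a(s)\prod_i a(x_i)=a(v),\qquad \chi(v')=\sum_i\chi(u_i)=\chi(v).$$
Hence $\chi(v)\in r(a(v),y)$, and $D$ is closed.

**Step 6: the uniform bound.** Give each $y\in Y$ a colour. In Step 4, the colour records whether $y\in Q$. In Step 5, it is the function $c\mapsto r(c,y)$ on the divisors of $d$. By (3), there are at most $2^{p2^k}$ colours. Membership of a word $v$ in $D$ depends only on:

- $\min(|v|,k+1)$;
- $a(v)$, with all nondivisors of $d$ identified;
- $\chi(v)$, in Step 5;
- the set of colours of the letters in $Y(v)$.

Each item is the value of a homomorphism to a monoid whose size is bounded in terms of $k$ and $p$ alone. So Lemma 2.2 applies. ∎

## 4. Identities of an arbitrary finite algebra

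The next lemma lets us dispense with the semiring axioms for $A$.

**Lemma 4.1.** Let $A$ be a finite algebra, and let $M$ be the monoid of all maps $A\to A$, composed from left to right. Let $w,u_1,\dots,u_\ell$ be strings over $X$. Suppose that for every $\varphi:X\to M$ there is an $i$ with $\varphi(u_i)=\varphi(w)$. Then every ai-semiring in $\mathsf V(A)$ satisfies
$$x_0w\le x_0u_1+\dots+x_0u_\ell,$$
where $x_0$ is a new variable.

*Proof.* For a nonempty string $u$, let $[u]$ and $\langle u\rangle$ denote the product and the sum of its letters, both bracketed from the left.

Given an assignment in $A$, let $\varphi(x)$ be right multiplication by the value of $x$. The value of $[x_0u]$ is the image of the value of $x_0$ under $\varphi(u)$. So under every assignment, $[x_0w]$ has the same value as some $[x_0u_i]$.

Put $\omega=|M|!$, and let $h$ be the concatenation of all strings of length at most $|M|$ in new letters $y_1,\dots,y_\ell$. Assign elements of $M$ to these letters, and let $P$ be the subsemigroup they generate. Every element of $P$ is the value of a string of length at most $|M|$, so the value of $h$ lies in the minimal ideal of $P$. The value $e$ of $h^\omega$ is thus an idempotent of that ideal, and $ePe$ is a group with identity $e$. Hence $(eze)^\omega=e$ for all $z\in P$.

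Apply this to the maps $c\mapsto c+b$, for $b\in A$. It follows that
$$\langle y_1h^\omega\rangle\quad\text{and}\quad\langle y_1(h^\omega zh^\omega)^\omega\rangle$$
agree in $A$ whenever $z$ has the same value as some $y_i$. Substituting $[x_0u_i]$ for $y_i$ and $[x_0w]$ for $z$ therefore gives an identity of $A$. In an ai-semiring, this identity reads $\sum_i x_0u_i\approx\sum_i x_0u_i+x_0w$. ∎

### Proof of Theorem 3(b)

Since $T_r$ embeds in $T_{r+1}$, there is $r\ge2$ with $T_r\notin\mathcal W$. By (1) and Lemma 2.1(a), $\mathcal W$ satisfies
$$v(x_1,\dots,x_r)\le x_1\cdots x_r$$
for some nonempty word $v\ne x_1\cdots x_r$. We may assume that $j=|v|_{x_1}$ is not $1$.

Let $M$ be as in Lemma 4.1. By Ramsey's theorem, there is $n$ such that under every assignment in $M$ the string $s=y_1\cdots y_n$ has a factorization
$$s=LB_1\cdots B_rR$$
in which the $B_i$ are nonempty and all have the same idempotent value. (Colour each pair $i<i'$ in $\{0,\dots,n\}$ by the value of $y_{i+1}\cdots y_{i'}$, and take a monochromatic set of size $r+1$.) For such a factorization, replacing $B_1\cdots B_r$ by any nonempty product of the $B_i$ does not change the value.

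All sums below range over all factorizations $s=LB_1\cdots B_rR$ with nonempty $B_i$. By Lemma 4.1 and commutativity, $\mathcal W$ satisfies
$$y_0s\,x^j\le\sum y_0L\,v(B_1,\dots,B_r)\,R\,x^j=\sum y_0L\,v(B_1x,B_2,\dots,B_r)\,R\le y_0s\,x.\tag{5}$$

*Case $j=0$.* By (5), every word of length at least $n+1$ is below each of its multiples. Lemma 4.1 also gives $y_0s\le\sum y_0LB_2\cdots B_rR$. Multiplying by $y_{n+1}\cdots y_{2n}$ shows that $y_0\cdots y_{2n}$ is below a sum of its proper divisors of length at least $n+1$. Each of these is below a divisor of length $2n$, and every divisor of length $2n$ is below $y_0\cdots y_{2n}$. Hence $\mathcal W\subseteq\mathbf U_{2n}$.

*Case $j\ge2$.* Put $p=j-1$ and $k=n+1$. Substituting $x_0+\dots+x_p$ for $x$ in (5) gives (P1). Inequality (5) also gives $uy^p\le u$ whenever $|u|>k$ and the letter $y$ occurs in $u$.

By Lemma 4.1, $\mathcal W$ satisfies $xs\le\sum xsB_1^p$, and hence
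$$xy_1\cdots y_k\le\sum xy_1\cdots y_kB_1^p .$$
In each summand choose a letter $y_i$ of $B_1$. Removing the $p$th powers of the other letters of $B_1$ one at a time shows that the summand is below $xy_1\cdots y_ky_i^p$. This proves (P2), so $\mathcal W\subseteq\mathbf P_{k,p}$. ∎

## 5. Proof of Theorem 2

We combine Lemma 4.1 with the method of private letters and random families used in [3, 4]. The next two lemmas are versions of [3, Lemmas 3.1 and 4.3], and we include short proofs.

**Lemma 5.1.** Let $\mathcal E$ be a finite nonempty set of linear words over $X$. Suppose that each $u\in\mathcal E$ has a *private* letter $z_u$, meaning one that occurs in no other member. Then $\mathcal E$ is $\mathbf N$-closed.

*Proof.* For $x\in X$, let $Z_x=\{x\}\cup\{z_u:x\nmid u\}$. This set contains exactly one letter of each member of $\mathcal E$. Index the generators of $T_{|X|}$ by $X$, and assign to each letter $y$ the element $\prod_{x:\,y\in Z_x}a_x$. Every member of $\mathcal E$ then takes the value $\prod_{x\in X}a_x$.

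If $\mathbf N$ satisfies $v\le\mathcal E$, then $v$ takes the same value. So
$$|v|_x+\sum_{u:\,x\nmid u}|v|_{z_u}=1\qquad(x\in X).$$
Taking $x$ to be some $z_u$ gives $\sum_u|v|_{z_u}=1$. Let $u_0$ be the member with $|v|_{z_{u_0}}=1$. The displayed equations now give $v=u_0$. ∎

**Lemma 5.2.** Let $M$ be a monoid of order $m$, let $t=4m+5$, and let $K\ge t$. For large $N$, there are linear strings $u_1,\dots,u_\ell$ over $X=\{x_1,\dots,x_N\}$ such that:

- each has length between $K$ and $K+2m$;
- any two share fewer than $t$ letters;
- for every $\varphi:X\to M$, some $u_i$ has the same value as $w=x_1\cdots x_N$.

*Proof.* Let $\Omega$ be the set of linear strings of the permitted lengths. Then $|\Omega|\le(2m+1)N^{K+2m}$.

Fix $\varphi$. Call a letter *rare* if fewer than $N/(4mK)$ letters have its value. There are fewer than $N/(4K)$ rare letters, while $w$ has $\lfloor N/K\rfloor$ disjoint factors of length $K$. So $w=w_1fw_2$, where $f$ has length $K$ and no rare letter.

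By deleting factors between prefixes of equal value, shorten $w_1$ and $w_2$ to lengths less than $m$ without changing their values. Then replace the letters of $f$ by arbitrary letters with the same respective values, keeping the whole string linear. This produces at least $(N/(4mK)-K-2m)^K$ members of $\Omega$ with value $\varphi(w)$. So a uniformly random member of $\Omega$ has this value with probability at least $\varepsilon N^{-2m}$, where $\varepsilon>0$ depends only on $m$ and $K$.

Choose $\ell=N^{2m+2}$ members independently and uniformly. The third condition fails with probability at most $m^N\exp(-\varepsilon N^2)$. Two given samples share at least $t$ letters with probability $O(N^{-t})$, so the second condition fails with probability $O(\ell^2N^{-t})=O(1/N)$. Both bounds tend to $0$. ∎

*Proof of Theorem 2.* Fix $n\ge1$. We construct an algebra $B\notin\mathsf V(A)$ that satisfies all identities of $\mathbf N$ in at most $n$ variables. Then $B$ satisfies all such identities of $\mathcal W$, but $B\notin\mathcal W$, which proves the theorem.

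Apply Lemma 5.2 to the monoid of Lemma 4.1, with $K=2^nt$ and $N>K+2m$. Let $\mathcal E=\{x_0u_1,\dots,x_0u_\ell\}$, regarded as a set of commutative words, and put $B=\operatorname{Syn}(\mathcal E)$. Since $x_0w\notin\mathcal E$, the inequality of Lemma 4.1 fails in $B$. Hence $B\notin\mathsf V(A)$.

Each member of $\mathcal E$ has more than $2^nt$ letters and shares at most $t$ with any other member. So in every subfamily of at most $2^n+1$ members, each member has a private letter.

We claim that each element of $B$ is represented by a single word. Suppose that $su,su',s'u\in\mathcal E$. Every letter of $su$ occurs in $su'$ or in $s'u$, so $su$ must equal one of them. Thus $u=u'$ or $s=s'$, and in either case $s'u'\in\mathcal E$. It follows that if $sU\subseteq\mathcal E$ for some $s$, then $U\sim_{\mathcal E}\{u\}$ for every $u\in U$. If there is no such $s$, then $U\sim_{\mathcal E}\{x_0^2\}$. This proves the claim.

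Now let $f\approx g$ be an identity of $\mathbf N$ in at most $n$ variables. By the claim, it suffices to test it under word substitutions $\tau$. Suppose that $s\tau(f)\subseteq\mathcal E$. Every word of $f$ is then linear, so $s\tau(f)$ has fewer than $2^n$ members. By Lemma 5.1, it is $\mathbf N$-closed. Hence $s\tau(g)\subseteq s\tau(f)\subseteq\mathcal E$. By symmetry, $\tau(f)\sim_{\mathcal E}\tau(g)$. ∎

## 6. Proof of Theorem 1

The implication $1\Rightarrow2$ is trivial. The implication $2\Rightarrow3$ follows from Theorem 2, since $\mathbf N\subseteq\mathsf V(S_7)$.

*$3\Rightarrow4$.* Suppose that both inequalities fail. Then there are idempotents $e_1,e_2$ and elements $b_1,b_2$ with $e_1\not\le e_1b_1$ and $e_2b_2^{p+1}\not\le e_2b_2$. In $S\times S$, put $e=(e_1,e_2)$ and $b=(e_1b_1,e_2b_2)$, and write $b^0=e$. Then $e\not\le b$ and $b^{p+1}\not\le b$.

If $b^j\le b$ for some $j\ge2$, iteration gives $b^{p+1}=b^{1+p(j-1)}\le b$, a contradiction. So $b^j\le b$ only for $j=1$. Multiplying by $b$ shows that $b^j\le e$ only for $j=0$.

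The subsemiring generated by $e$ and $b$ consists of the finite nonempty sums $\sum_{j\in J}b^j$. Such a sum equals $e$ only for $J=\{0\}$, and equals $b$ only for $J=\{1\}$. Therefore $\sum_{j\in J}b^j\mapsto\sum_{j\in J}a^j$ is a well-defined homomorphism onto $S_7$. Thus $S_7\in\mathsf V(S)$.

*$4\Rightarrow1$.* Put $n=|S|+1$. A product $\pi$ of $n$ elements of $S$ has two prefixes of equal value. By commutativity, $\pi=\pi c$ for some $c\in S$, and so $\pi=\pi c^p$. Condition 4 therefore implies that $S$ satisfies
$$y_1\cdots y_nx^j\le y_1\cdots y_nx$$
with $j=0$ or $j=p+1$. This inequality fails in $T_{n+1}$, so $\mathbf N\not\subseteq\mathsf V(S)$.

By Theorem 3, $S\in\mathsf V(R)$ for a finitely based finite commutative ai-semiring $R$. Then $S\times R$ generates $\mathsf V(R)$, so it is finitely based. For any multiplicative idempotent $e\in R$, the map $s\mapsto(s,e)$ embeds $S$ in $S\times R$. ∎

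**Remark.** Commutativity cannot be dropped. Adjoin a zero to the quaternion group $Q_8$, and let distinct elements sum to that zero. The resulting ai-semiring satisfies $x^5\approx x$, so its variety omits $S_7$. If it lies in $\mathsf V(R)$ for a finite ai-semiring $R$, then $Q_8$ is a section of a finite product of multiplicative subgroups of $R$. One of these has a nonabelian Sylow $2$-subgroup. By [2], a finite ai-semiring with a nonabelian nilpotent subgroup is nonfinitely based, so $R$ is nonfinitely based.

## 7. Proof of Theorem 4

Fix $k\ge3$. Graphs are finite and simple, and $G\to H$ means that a homomorphism exists. We use the sparse incomparability lemma [8, 9]:

> If $G\not\to K$, then for every $g$ there is a graph $H$ of girth greater than $g$ such that $H\to G$ and $H\not\to K$.

Let $G$ be a graph with at least one edge; isolated vertices will be discarded. For each edge $e=\{x,y\}$, take new letters $z_{e,1},\dots,z_{e,k-2}$ and form the word $xyz_{e,1}\cdots z_{e,k-2}$. Let $G^+$ be the set of these words. Let $\widehat G$ be the graph on their letters in which two letters are adjacent when they occur in a common word. Thus $\widehat{K_2}=K_k$, and $\operatorname{Syn}(K_2^+)\cong T_k$ by (1).

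Let $\Gamma$ be the complement of the cycle on $\mathbb Z/(2k+1)\mathbb Z$. Its independent sets have size at most $2$, so $\Gamma$ is not $k$-colourable.

**Lemma 7.1.** If $G\to\Gamma$, then $\operatorname{Syn}(G^+)\in\mathsf V(T_{k+1})$.

*Proof.* Suppose that $T_{k+1}$ satisfies $v\le G^+$. By Lemma 2.1(a), we must show that $v\in G^+$. For each edge $e$, select any letter $z_e$ among the $z_{e,i}$.

Let $I$ be a colour class, possibly empty, of a proper colouring of $G$ with colours $a_1,\dots,a_{k+1}$. Assign to each vertex its colour. For each edge $e$, split the $k-1$ colours not used on $e$ into $k-2$ nonempty parts, and assign their products to the $z_{e,i}$. Do this so that $z_e$ receives the colour of $I$ if $e\cap I=\varnothing$.

Every word of $G^+$ takes the value $a_1\cdots a_{k+1}$, and hence so does $v$. Counting the colour of $I$ gives
$$\sum_{x\in I}|v|_x+\sum_{e\cap I=\varnothing}|v|_{z_e}=1.\tag{6}$$

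Fix a vertex $x$. By rotating $\Gamma$, choose a homomorphism $h:G\to\Gamma$ with $h(x)=0$. Pull back the $(k+1)$-colouring of $\Gamma$ with classes
$$\{-1,0\},\ \{1\},\ \{2,3\},\ \dots,\ \{2k-2,2k-1\}.$$
The vertex $x$ alone can be moved into the class $I=h^{-1}(1)$, and the colouring remains proper. Comparing (6) for $I$ and for $I\cup\{x\}$ gives
$$|v|_x=\sum_{e\ni x}|v|_{z_e}.$$
This holds for every vertex $x$. Substituting it in (6) yields $\sum_e|v|_{z_e}=1$.

Since the $z_e$ were selected arbitrarily, $|v|_{z_{e,i}}$ does not depend on $i$. It equals $1$ for one edge and $0$ for all others. The formula for $|v|_x$ now shows that $v$ is the word of that edge. ∎

Let $\varepsilon_G$ be the identity $G^+\approx(G^+)^2$. It fails in $\operatorname{Syn}(G^+)$.

**Lemma 7.2.** If $G\not\to\widehat H$, then $\operatorname{Syn}(H^+)$ satisfies $\varepsilon_G$.

*Proof.* All words of $H^+$ have length $k$, so $s\sigma((G^+)^2)\subseteq H^+$ is impossible. If $\varepsilon_G$ fails, then $s\sigma(G^+)\subseteq H^+$ for some word $s$ and substitution $\sigma$. Comparing lengths, $s$ is empty and each $\sigma(x)$ is a set of letters. Choosing one letter from $\sigma(x)$ for each vertex $x$ gives a homomorphism $G\to\widehat H$. ∎

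*Proof of Theorem 4.* If $H$ has girth greater than $g$, then every subgraph of $\widehat H$ with at most $g$ vertices is $k$-colourable. Indeed, its vertices from $H$ induce a forest, which can be coloured with $1$ and $2$, and $z_{e,i}$ can be given colour $i+2$.

Put $H_0=K_2$. We choose $H_1,H_2,\dots$ inductively so that:

- $H_n\to\Gamma$;
- the girth of $H_n$ exceeds $2k+1$ and the orders of $H_0,\dots,H_{n-1}$;
- $H_n\not\to\widehat{H_m}$ for $m<n$.

To choose $H_n$, let $K$ be the disjoint union of the $\widehat{H_m}$ with $m<n$. Every subgraph of $K$ with at most $2k+1$ vertices is $k$-colourable, so $\Gamma\not\to K$. The sparse incomparability lemma now supplies $H_n$.

For $m\ge1$, the graph $H_m$ is not $k$-colourable, since $\widehat{H_0}=K_k$. The girth condition therefore gives $H_m\not\to\widehat{H_n}$ for $n>m$ as well.

For $J\subseteq\{1,2,\dots\}$, let $\mathcal V_J$ be generated by the semirings $\operatorname{Syn}(H_n^+)$ with $n\in J\cup\{0\}$. By Lemma 7.1,
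$$\mathsf V(T_k)\subseteq\mathcal V_J\subseteq\mathsf V(T_{k+1}).$$
By Lemma 7.2, for $n\geq1$ the variety $\mathcal V_J$ satisfies $\varepsilon_{H_n}$ if and only if $n\notin J$. Hence $J\mapsto\mathcal V_J$ is an order embedding. There are only countably many identities, so the interval has cardinality exactly $2^{\aleph_0}$. ∎
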